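\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[text={6.3in,8.5in},centering,letterpaper]{geometry}

\def\zz{{\mathbb Z}}
\def\qq{{\mathbb Q}}
\def\cc{{\mathbb C}}
\def\uc{{\mathbb S}^1}
\def\cs{\mathbin{\#}}
\def\upj{\mathfrak{J}}
\def\downs{\underline{\mathfrak{S}}}
\def\ups{\overline{\mathfrak{S}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{A parity proof of Livingston's bounds on the unknotting number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Livingston's lower bounds on the unknotting number, signed and unsigned, are given a short elementary proof. The signature of a knot at one point of the unit circle, plus or minus its jump at a Galois conjugate point, is an even integer. A crossing change from positive to negative adds to it a number between $-1$ and $3$, and therefore adds $0$ or $2$. The bounds follow by summing over the crossing changes. No Witt groups, diagonalization over $\qq(x)$, or case analysis are needed.
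\end{abstract}

\maketitle

\section{Introduction}

Every knot $K \subset S^3$ can be made trivial by changing crossings, and the least number of changes that suffices is the unknotting number $u(K)$. A classical source of lower bounds is the signature of Murasugi~\cite{murasugi}, together with its extension by Levine and Tristram~\cite{levine, tristram} to a step function $\sigma_K$ on the unit circle $\uc \subset \cc$. Changing a positive crossing to a negative one raises each value of $\sigma_K$ by an amount between $0$ and $2$, and so $2u(K) \ge \max \sigma_K - \min \sigma_K$.

Livingston~\cite{livingston} discovered that this bound can be improved, by as much as a factor of two, if one compares the values and the jumps of $\sigma_K$ at points that are {\it Galois conjugate}, that is, roots of the same irreducible rational polynomial. He had used such data earlier to bound the four-genus~\cite{livingston-witt}. Related bounds from signatures and nullities are due to Borodzik and Friedl~\cite{borodzik-friedl}; for a survey, see~\cite{conway-survey}.

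The proof in~\cite{livingston}, which is the only one we know of, has two stages. The first determines the effect of a crossing change by diagonalizing hermitian forms over $\qq(x)$. The second solves a shortest path problem for a system of ten moves on triples of integers. Here both stages are replaced by the observation that an even integer in $[-1,3]$ lies in $[0,2]$. From knot theory we assume only the basic properties of Seifert matrices and the invariance of the signature function.

\subsection{Outline and summary of results}
Section~\ref{sec:defn} recalls the definitions of $\sigma_K$ and of the jump function $J_K$, which are the average and half the difference of two one-sided limits, and determines their parity. Section~\ref{sec:change} proves the classical crossing change estimate and combines it with parity to obtain the following.

\begin{prop}\label{prop:key}
Fix Galois conjugate points $\alpha, \beta \in \uc$, possibly equal, and a sign $\epsilon = \pm 1$. For each knot $K$ set
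$$\nu(K) = \sigma_K(\beta) + \epsilon J_K(\alpha).$$
If $K_-$ results from $K_+$ by making one positive crossing negative, then $\nu(K_-) - \nu(K_+) \in \{0,2\}$.
\end{prop}

In Section~\ref{sec:bounds} we deduce the main theorem of~\cite{livingston} and its signed version. For both statements, let $K$ be a knot, let $A \subset \uc$ be a nonempty set of roots of an irreducible rational polynomial, and put
$$\upj = \max_{\alpha \in A} |J_K(\alpha)|, \qquad \downs = \min_{\beta \in A} \sigma_K(\beta), \qquad \ups = \max_{\beta \in A} \sigma_K(\beta).$$

\begin{theorem}[Livingston]\label{thm:main}
The unknotting number satisfies both
$$u(K) \ge \upj + (\ups - \downs)/2 \qquad \text{and} \qquad u(K) \ge (\upj + \ups)/2.$$
\end{theorem}

\begin{theorem}[Livingston]\label{thm:signed}
If $K$ is unknotted by $p$ crossing changes from positive to negative and $n$ from negative to positive, then
$$n \ge (\upj + \ups)/2 \qquad \text{and} \qquad p \ge (\upj - \downs)/2.$$
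\end{theorem}

\noindent{\bf Note.} These contain Theorems 2 and 3 of~\cite{livingston}, which we cite in the numbering of the arXiv version. The statements there assume $\ups \ge 0$ and distinguish the cases $\downs \le \upj$ and $\downs \ge \upj$. The cases decide which bound in Theorem~\ref{thm:main} is the larger. None of these conditions enters our proof.
\vskip.05in

Sections~\ref{sec:gordian} and~\ref{sec:compare} are not needed for the theorems. The first records the extension to two polynomials and to the Gordian distance. The second compares the argument with the original one.

The two lemmas we use are known, and we reprove them in full. That $J_K(\alpha)$ has the parity of the multiplicity of $\alpha$ as a root of the Alexander polynomial is stated by Garoufalidis~\cite[Lemma 2.1]{garoufalidis}, who credits Herald~\cite{herald}; see also~\cite{gilmer-livingston}. The consequence for Galois conjugates appears in~\cite[Theorem 1]{livingston-functions} and~\cite[Theorem 8]{livingston}, where it is proved by diagonalization. We read it from the sign of a determinant, a device that goes back to J.~H.~Conway~\cite{conway}. For the crossing change estimate, see~\cite[Lemma 2.2]{garoufalidis} or~\cite[Proposition 2.7]{conway-survey}. Our contribution is to apply the two lemmas to the single number $\nu$, for which parity removes the slack in the estimate.

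\subsection{Example} The basic example of~\cite{livingston} shows how $\nu$ is used.

\begin{example}
Let $K = -5_1 \cs -10_{132}$, and take the primitive tenth roots of unity $\alpha = e^{2\pi i (3/10)}$ and $\beta = e^{2 \pi i(1/10)}$. According to~\cite[Example 4]{livingston}, $\sigma_K(\alpha) = J_K(\alpha) = 2$ and $\sigma_K(\beta) = 0$. Hence
$$\sigma_K(\alpha) + J_K(\alpha) = 4 \qquad \text{and} \qquad \sigma_K(\beta) - J_K(\alpha) = -2.$$
An unknotting sequence brings both numbers to $0$. By Proposition~\ref{prop:key}, the first needs two changes from negative to positive, and the second needs one from positive to negative. Thus $u(K) \ge 3$.
\end{example}

\section{The signature function and its parity}\label{sec:defn}

\subsection{Signatures and jumps}
Let $V$ be a $2g \times 2g$ Seifert matrix for $K$, and set
$$W(x) = (1-x)V + (1-x^{-1})V^{\sf T}, \qquad D(x) = \det W(x) = (1-x)^{2g}\det(V - x^{-1}V^{\sf T}).$$
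Since $\det(V - V^{\sf T}) = 1$, the Laurent polynomial $D \in \zz[x,x^{-1}]$ is nonzero. For $\omega \in \uc$ the matrix $W(\omega)$ is hermitian. Away from the finitely many roots of $D$, its number $q$ of negative eigenvalues is locally constant and its signature is $2g - 2q$.

Let $\sigma^l_K(\omega)$ and $\sigma^r_K(\omega)$ be the limits of the signature of $W(\omega e^{i\theta})$ as $\theta \to 0^-$ and $\theta \to 0^+$, respectively. They depend only on $K$, because the signature of $W$ at each point of $\uc$ does~\cite[Theorem 8.9]{lickorish}. The signature and jump functions are
$$\sigma_K(\omega) = \frac{\sigma^r_K(\omega) + \sigma^l_K(\omega)}{2}, \qquad J_K(\omega) = \frac{\sigma^r_K(\omega) - \sigma^l_K(\omega)}{2}.$$
Both vanish identically for the unknot.

\subsection{Parity}

\begin{lemma}\label{lem:parity}
If $\alpha, \beta \in \uc$ are Galois conjugate, then $\sigma_K(\beta) \pm J_K(\alpha)$ is an even integer.
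\end{lemma}

\begin{proof}
Given $\omega \in \uc$, let $m(\omega) \ge 0$ be its multiplicity as a root of $D$. Suppose that $W$ has $a$ negative eigenvalues just before $\omega$ and $b$ just after, so that $\sigma_K(\omega) = 2g - a - b$ and $J_K(\omega) = a - b$. The real-valued analytic function $\theta \mapsto D(\omega e^{i\theta})$ has signs $(-1)^a$ and $(-1)^b$ on the two sides of $0$. It vanishes at $0$ to order $m(\omega)$, so it changes sign exactly when $m(\omega)$ is odd. Therefore
$$\sigma_K(\omega) \equiv J_K(\omega) \equiv a + b \equiv m(\omega) \pmod 2.$$
Since $D$ and its derivatives have rational coefficients, each of them vanishes at $\alpha$ if and only if it vanishes at $\beta$. Thus $m(\alpha) = m(\beta)$, and the lemma follows.
\end{proof}

\section{Crossing changes}\label{sec:change}

In this section $K_-$ results from $K_+$ by making one positive crossing negative. We begin with the classical estimate.

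\begin{lemma}\label{lem:change}
For every $\omega \in \uc$, both $\sigma^l_{K_-}(\omega) - \sigma^l_{K_+}(\omega)$ and $\sigma^r_{K_-}(\omega) - \sigma^r_{K_+}(\omega)$ lie in $[0,2]$.
\end{lemma}

\begin{proof}
Seifert's algorithm gives a surface for $K_+$ with a half-twisted band at the crossing. The edges of the band are oppositely directed, so adding a full right-handed twist to it makes the crossing negative and yields a surface for $K_-$. Choose curves forming a basis for the first homology of the surface, and let $v$ be the column vector whose entry $v_i$ is the algebraic number of times the $i$th curve runs along the band. The twist adds $v_iv_j$ to the linking number of the $i$th curve with the push-off of the $j$th. Hence the Seifert matrices satisfy $V_- = V_+ + vv^{\sf T}$, and
$$W_-(\omega) = W_+(\omega) + |1-\omega|^2\, vv^{\sf T}.$$

Let $q_\pm$ be the number of negative eigenvalues of $W_\pm(\omega)$, which is the largest dimension of a negative definite subspace. The added term is positive semidefinite, so $q_- \le q_+$. It vanishes on a subspace of codimension at most one, so $q_- \ge q_+ - 1$. For all but finitely many $\omega$ the two signatures are $2g - 2q_\pm$, and their difference is $2(q_+ - q_-) \in \{0,2\}$. Now take one-sided limits.
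\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By Lemma~\ref{lem:change}, $\sigma_{K_-}(\beta) - \sigma_{K_+}(\beta)$ is the average of two numbers in $[0,2]$, and so lies in $[0,2]$. Likewise, $J_{K_-}(\alpha) - J_{K_+}(\alpha)$ is half the difference of two such numbers, and so lies in $[-1,1]$. Thus
$$-1 \le \nu(K_-) - \nu(K_+) \le 3.$$
By Lemma~\ref{lem:parity} this difference is even, so it is $0$ or $2$.
\end{proof}

\section{Signed and unsigned unknotting bounds}\label{sec:bounds}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:signed}]
Suppose that $K$ is unknotted by $p$ changes from positive to negative and $n$ from negative to positive, and let $\alpha, \beta \in A$. By Proposition~\ref{prop:key}, each change of the first kind raises $\nu$ by $0$ or $2$, and each change of the second kind lowers it by $0$ or $2$. The final value is $0$, so $-2p \le \nu(K) \le 2n$. This holds for both signs $\epsilon$, and hence
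\begin{equation}\label{eq:main}
2n \ge |J_K(\alpha)| + \sigma_K(\beta) \qquad \text{and} \qquad 2p \ge |J_K(\alpha)| - \sigma_K(\beta).
\end{equation}
Maximizing each right side over $\alpha, \beta \in A$ gives $2n \ge \upj + \ups$ and $2p \ge \upj - \downs$. This is Theorem~\ref{thm:signed}.

Now choose the sequence so that $p + n = u(K)$. The sum of the two inequalities is the first bound of Theorem~\ref{thm:main}, and $u(K) \ge n$ gives the second.
\end{proof}

\section{Two polynomials and the Gordian distance}\label{sec:gordian}

The two inequalities in~\eqref{eq:main} may be applied at the roots of different polynomials, and the sequence of crossing changes need not end at the unknot. This gives the refinements of~\cite[Sections 5 and 7]{livingston} in a single formula. Write $d_g(K,L)$ for the least number of crossing changes that turn $K$ into $L$.

\begin{corollary}
For knots $K$ and $L$, let $\sigma = \sigma_K - \sigma_L$ and $J = J_K - J_L$. If each of $(\alpha, \beta)$ and $(\alpha', \beta')$ is a pair of Galois conjugate points of $\uc$, then
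$$2\,d_g(K,L) \ge |J(\alpha)| + \sigma(\beta) + |J(\alpha')| - \sigma(\beta').$$
\end{corollary}

\begin{proof}
If $p$ and $n$ count the two kinds of changes in a sequence from $K$ to $L$, then Proposition~\ref{prop:key} gives $-2p \le \nu(K) - \nu(L) \le 2n$ for every choice of $\nu$. Hence $2n \ge |J(\alpha)| + \sigma(\beta)$ and $2p \ge |J(\alpha')| - \sigma(\beta')$. Add these.
\end{proof}

\section{Comparison of proofs}\label{sec:compare}

The first stage of Livingston's proof establishes a dichotomy~\cite[Proposition 1]{livingston}. Put $s = \sigma_{K_-} - \sigma_{K_+}$ and $j = J_{K_-} - J_{K_+}$. Then either $j = 0$ and $s \in \{0,2\}$ at all points of $A$, or $|j| = s = 1$ at all points of $A$. He obtains this by reducing the Witt classes of $K_\pm$ to $2 \times 2$ blocks, then to $1 \times 1$ blocks, and listing the possible transitions.

We did not need the dichotomy, but it too follows from Proposition~\ref{prop:key}, which says that $s(\beta) \pm j(\alpha) \in \{0,2\}$ for all $\alpha, \beta \in A$. If $j$ vanishes on $A$, this is the first alternative. If some $j(\alpha)$ is nonzero, the two numbers $s(\beta) \pm j(\alpha)$ are distinct, so they are $0$ and $2$. Then $s = 1$ on all of $A$, which in turn forces $|j| = 1$ on all of $A$.

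The second stage in~\cite{livingston} follows the triple $(\upj, \downs, \ups)$ along an unknotting sequence. A crossing change can move the triple in ten ways, and the bound comes from putting a shortest sequence of moves into a normal form; the signed bound takes a further count. In Section~\ref{sec:bounds} the data $\alpha$, $\beta$ and $\epsilon$ stay fixed along the sequence, and maxima are taken only at the end. This reduces the second stage to a telescoping sum, and it gives the signed and unsigned bounds together.

\end{document}
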